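\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Dense curves on connected sums of $S^3\times S^3$]
{Dense rational curves and entire curves\\ on connected sums of $S^3\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q45, 32J17, 14J32}

\begin{abstract}
For every $k\geq 102$ we construct an open set of complex structures with
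trivial canonical bundle on the connected sum of $k$ copies of $S^3\times S^3$
for which a rational curve passes arbitrarily near any given finite set.
These threefolds contain no surface, but they contain dense entire curves, and
their Kobayashi pseudodistance is zero.
\end{abstract}
\maketitle

A projective K3 surface is swept out by elliptic curves, and as a result its
Kobayashi pseudodistance is zero \cite{voisin}. For a compact K\"ahler manifold
$X$ with trivial canonical bundle, this leads to three familiar questions. Does
the pseudodistance $d_X$ vanish, as Kobayashi expected \cite{kobayashi}? Is
there a holomorphic map $\CC\to X$ with dense image (see \cite{cw})? If $X$ is
projective and simply connected, are its rational curves dense (see
\cite{chen-lewis})? Here and below, density refers to the classical topology.

In dimension three, the manifolds with trivial canonical bundle include a
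well-known non-K\"ahler class. Clemens and Friedman \cite{friedman} found such
complex structures on the connected sums
\[M_k=\#_k\,(S^3\times S^3),\]
and Lu and Tian \cite{lu-tian} found them for all $k\geq2$. They are central to
Reid's proposal \cite{reid} for connecting the moduli spaces of Calabi--Yau
threefolds. All three questions make sense on $M_k$, but the usual tools are
missing. Since $H^2(M_k,\ZZ)=0$, there is no K\"ahler class to bound areas, and
every curve is homologous to zero. Nor is a trivial canonical bundle enough by
itself: there are non-K\"ahler examples fibred over curves of genus $\geq3$
\cite{fei}, and for these $d_X\neq0$.

This paper settles the existence problem on $M_k$ for all but finitely many $k$.
For each $k\geq102$ we construct a threefold $X$ diffeomorphic to $M_k$, with
$\Pic X=0$, such that the following hold on $X$ and on all its sufficiently
small deformations (Theorem \ref{main} and Corollary \ref{main-cor}).
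\begin{itemize}
\item Given finitely many points and $\eps>0$, some immersed rational curve
passes within $\eps$ of all of them.
\item There is a holomorphic immersion $\CC\to X$ with dense image.
\item The Kobayashi pseudodistance vanishes identically.
\end{itemize}
Since $\Pic X=0$, the canonical bundle is trivial and $X$ has no surfaces and no
nonconstant meromorphic functions.

I know of no earlier complex structure on any $M_k$, $k\geq2$, that has been
shown to have one of these three properties. On the K\"ahler side, Kamenova, Lu
and Verbitsky \cite{klv} proved $d_X=0$ for K3 surfaces and many hyperk\"ahler
manifolds, Chen and Lewis \cite{chen-lewis} proved density of rational curves on
very general projective K3 surfaces, and Xie and Zhao \cite{xie-zhao} proved
that Wehler Calabi--Yau manifolds are Oka. These arguments start from
fibrations or covering families of tori. The recent work on Kobayashi's
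canonical ampleness conjecture (see \cite{lswz}) produces a nonconstant entire
curve, which is weaker than what is asked here. Our results do not cover
$2\leq k\leq101$, nor every complex structure on $M_k$. I also do not know
whether our threefolds are deformation equivalent to those of Clemens and
Friedman.

The threefolds are built in \S\ref{threefolds} by smoothing a union
$V_1\cup V_2$ glued along a K3 surface, where $V_1$ is a blowup of
$\PP^1\times\PP^2$ and $V_2$ is a quartic threefold. Non-projective unions of
this kind were used by Hashimoto and Sano \cite{hs} to make $b_2$ large; we
arrange $b_2=0$. The curves are smoothings of trees of rational curves in
$V_1\cup V_2$. Such trees appear in the work of Ran \cite{ran} on Fano
hypersurfaces and of Zahariuc \cite{zahariuc} on reducible Calabi--Yau
threefolds. The difficulty is that each tree smooths only for parameter values
that are small in terms of that tree, whereas density requires infinitely many
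trees on a single fibre.

We deal with this in \S\ref{long} by a general criterion. All the trees are
assembled from finitely many families, and the gluing equations form a
contraction whose constant does not depend on the size of the tree. Two ideas
are taken from dynamics: the contraction is modelled on the anti-integrable
limit of Aubry and Abramovici \cite{aubry}, and the covering hypothesis on the
blenders of Bonatti and D\'\i az \cite{blender}. In \S\ref{elliptic} we
specialize $V_1$ to a family of rational elliptic surfaces, whose translations
supply the curves that we need; the twisting effect of such translations is
familiar in surface dynamics \cite{cantat-dujardin}. The criterion is verified
in \S\ref{conclusion}. Notation and standard facts are gathered in
\S\ref{prelim}.

\section{Preliminaries}\label{prelim}
We work over $\CC$. Products of normed spaces carry the maximum norm.

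\subsection{Degenerations with two components}
Let $V_1,V_2$ be projective threefolds containing the same K3 surface $D$ as an
anticanonical divisor, and let $X_0=V_1\cup_DV_2$. We use the following case of
the smoothing theorem of Kawamata and Namikawa \cite[Theorem 4.2]{kn}. See
\cite[\S2]{hs} for the fact that $X_0$ itself need not be projective.

\begin{thm}\label{kn}
Suppose that each $V_i$ is smooth with $H^1(\cO_{V_i})=H^2(\cO_{V_i})=0$, and
that $N_{D/V_1}\otimes N_{D/V_2}\simeq\cO_D$. Then there are a complex manifold
$\cX$ and a proper holomorphic map $t$ from $\cX$ to a disc, whose fibre over
$0$ is $X_0$ and whose other fibres $X_t$ are smooth.
\end{thm}

An \emph{adapted chart} on $\cX$ is a coordinate system $(u,v,z)$, $z\in\CC^2$,
with
\[t=uv,\qquad V_1=\{v=0\},\qquad V_2=\{u=0\}.\]
By Siu's theorem \cite{siu}, a Stein submanifold of a complex space has a Stein
neighborhood. Hence coordinates $z$ given near a closed bidisc in $D$ extend to
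an adapted chart.

In \S\ref{trees} and \S\ref{lagr} no smoothing is involved, and we allow $V_1$
to have isolated singularities away from $D$.

\subsection{Trees}\label{trees}
A \emph{tree} in $X_0$ is a map $C\to X_0$ from a connected nodal curve of genus
$0$ with the following properties. Each component is immersed in the smooth
locus of $V_1$ or of $V_2$, transversely to $D$, and each node joins a component
in $V_1$ to a component in $V_2$. The smooth points of $C$ that map to $D$ are
its \emph{ends}. An end is said to be \emph{on} $V_i$ if its component maps to
$V_i$, and its image in $D$ is its \emph{position}.

At a point over $x\in D$ the normal space of a component is $T_xD$. So the
normal bundles of the components glue to a rank 2 bundle $N_C$ (cf.\
\cite[\S\S1.3--1.4]{ran}). Call $C$ \emph{regular} if $H^1(N_C)=0$. This means
that $H^1$ vanishes on each component and that the matching conditions at the
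nodes are independent. The deformations of a regular tree as a tree in $X_0$
form a manifold with tangent space $H^0(N_C)$, and they persist when the pairs
$(V_i,D)$ are deformed.

Call $C$ \emph{free} if the normal bundle of every component is globally
generated. Removing extremal components one at a time shows that a free tree is
regular. A component that meets $D$ in $l$ points has normal bundle of degree
$l-2$, so $l\geq2$ if it is free. A \emph{chain} is a tree all of whose
components have trivial normal bundle. It has two ends, and evaluation at either
end identifies $H^0(N_C)$ with the tangent plane of $D$ there.

\subsection{Free curves}
\begin{lem}\label{free}
Let $V$ be a smooth projective rationally connected threefold, $D\subset V$ a
smooth divisor, $Z\subset V$ a closed subset of dimension $\leq1$, and $p\in V$.
There is an immersion $f:\PP^1\to V$ with globally generated normal bundle,
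transverse to $D$, such that $f(0)=p$ and $f(\PP^1\setminus0)$ misses $Z$.
\end{lem}
\begin{proof}
There is a very free curve through every point of $V$ \cite[IV.3.9]{kollar}.
After composing with a cover of $\PP^1$, all summands of $f^*T_V$ have degree
$\geq2$. Consider the deformations of $f$ with $f(0)=p$. The derivative at $0$
varies submersively, and so does the 1-jet at any other point. Each of the
following has codimension $\geq2$ among 1-jets: being based on $Z$, having zero
derivative, being based on $D$ and tangent to it. So a general deformation has
the stated properties.
\end{proof}

\subsection{Lagrangians}\label{lagr}
Let $\sigma$ be a symplectic form on $D$. At an end with position $x$ we give
$T_xD$ the form $\sigma$ if the end is on $V_1$, and $-\sigma$ if it is on
$V_2$. A \emph{configuration} consists of points $x_1,\dots,x_l\in D$, not
necessarily distinct, a choice of side $V_1$ or $V_2$ for each, and a Lagrangian
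subspace $\Lambda\subset\bigoplus T_{x_j}D$. We call the $x_j$ its ends. The
next lemma is the case of curves of a principle of Tyurin and of Donaldson and
Thomas \cite{dt}.

\begin{lem}\label{lagrangian}
Let $C$ be a free tree with one component.

(i) Evaluation at the ends embeds $H^0(N_C)$ as a Lagrangian subspace.

(ii) Let $\Lambda$ be a configuration, and suppose that $C$ has an end at $x_1$
on the side opposite to that of $x_1$. Then
$\Lambda'=\Lambda\times_{T_{x_1}D}H^0(N_C)$ maps onto $\Lambda$, and evaluation
at the remaining ends of $\Lambda$ and of $C$ embeds $\Lambda'$ as a Lagrangian
subspace.
\end{lem}
\begin{proof}
Write $N=N_C$ and let $l$ be the number of ends of $C$. Then $h^0(N)=l$ and
$\det N=K_C(D)$. For any end $e$, Serre duality gives
\[H^0(N(e-D))^*\simeq H^1(N(-e))=0.\]
So a section that vanishes at all ends but one is zero. Let $\Omega$ be the
3-form on $V_i$ with a simple pole along $D$ and residue $\sigma$. For sections
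$n,n'$ of $N$, the 1-form $\Omega(n,n',\cdot)$ on $C$ has residues
$\sigma(n,n')$ at the ends, and these sum to zero. This proves (i).

In (ii), $H^0(N)\to T_{x_1}D$ is onto. Hence $\Lambda'\to\Lambda$ is onto and
$\dim\Lambda'$ is the number of remaining ends. The image of $\Lambda'$ is
isotropic because the two contributions at $x_1$ cancel. If an element of
$\Lambda'$ vanishes at the remaining ends, then its component in $H^0(N)$ is
zero by the above, and hence so is its component in $\Lambda$.
\end{proof}

By induction, $H^0(N_C)$ is a configuration for every free tree $C$, and it maps
onto every fibre of $N_C$. We also need Arnold's lemma on Lagrangian charts.

\begin{lem}\label{arnold}
Let $\Lambda\subset T_1\oplus\dots\oplus T_l$ be Lagrangian, where the $T_j$ are
symplectic planes, and let a basis of each $T_j^*$ be given. One can choose one
element from each basis so that the chosen elements restrict to a basis of
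$\Lambda^*$.
\end{lem}
\begin{proof}
If both covectors on $T_1$ vanished on $\Lambda$, we would have
$T_1\subset\Lambda^\perp=\Lambda$, which is absurd. Choose one, $\alpha$, that
does not. Then $\Lambda\cap\ker\alpha$ meets $T_1$ trivially, since a nonzero
vector $n$ in the intersection would give $\Lambda\subset n^\perp=\ker\alpha$.
So $\Lambda\cap\ker\alpha$ embeds in $T_2\oplus\dots\oplus T_l$. Its image is
isotropic of dimension $l-1$, and we conclude by induction.
\end{proof}

\subsection{Smoothing with holes}\label{holes}
Now let $\cX$ be a smoothing of $X_0$. A tree with ends does not deform to a
compact curve in $X_t$, but it does deform once a disc is removed at each end.

For $\rho>0$, let $H^+$ be the Banach space of bounded holomorphic maps
$\{|u|<\rho\}\to\CC^2$ vanishing at $0$. Let $H^-$ be that of bounded
holomorphic maps $\{|u|>\rho\}\to\CC^2$ vanishing at $\infty$. For $|t|<\rho^2$
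put
\[R_t:H^+\to H^-,\qquad (R_ta)(u)=a(t/u).\]
By the Schwarz lemma, $\|R_t\|\leq|t|/\rho^2$. We write formulas for ends on
$V_1$; for ends on $V_2$, exchange $u$ and $v$.

\begin{lem}\label{opening}
Let $C$ be a regular tree with deformation space $\cM$. Choose adapted charts at
its ends and nodes, and let $\rho$ be small. For $m\in\cM$ near $C$, small $t$,
and small $\nu_e\in H^-$, one for each end $e$, there is a bordered curve
$C(m,\nu,t)\to X_t$ with the following properties.

(i) $C(m,0,0)$ is the tree $m$ with the discs $|u|\leq\rho$ about its ends
removed. For $t\neq0$, $C(m,\nu,t)$ is an immersed sphere with one hole for each
end.

(ii) Near the hole $e$ the curve is the graph
\begin{equation}\label{graph}
z=z_e+a_e(u)+\nu_e(u),\qquad v=t/u,\qquad \rho<|u|<2\rho,
\end{equation}
where $z_e\in\CC^2$, and $a_e$ is holomorphic on $|u|<2\rho$ with $a_e(0)=0$.

(iii) The curve, the points $z_e$ and the elements $a_e\in H^+$ depend
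holomorphically on $(m,\nu,t)$.
\end{lem}

We still call $z_e$ the position of $e$. Suppose that $e$ is a hole on the side
of $V_1$ and $e'$ a hole on the side of $V_2$, in the same chart, and that
\begin{equation}\label{match}
z_e=z_{e'},\qquad \nu_e=R_ta_{e'},\qquad \nu_{e'}=R_ta_e .
\end{equation}
Then the two graphs \eqref{graph} are the two collars of the \emph{neck}
\begin{equation}\label{neck}
z=z_e+a_e(u)+a_{e'}(v),\qquad uv=t,\qquad |u|,|v|<2\rho .
\end{equation}
So \eqref{match} joins the two holes by an annulus in $X_t$ when $t\neq0$.

\begin{proof}[Proof of Lemma \ref{opening}]
First let $C$ have a single component $f:\PP^1\to V_1$. Take $\rho$ so small that
$C$ is a graph over $|u|\leq3\rho$ near each end. Let $U'\subset\PP^1$ be the
union of the discs $|u|\leq5\rho/2$, and let $U$ be the complement of the discs
$|u|<3\rho/2$. The graph of $f$ over a neighborhood of $U$ has a Stein
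neighborhood in $\PP^1\times\cX$, on which $t$ is a submersion. Integrating
holomorphic vector fields there gives a holomorphic map
\[\Phi(\zeta,x,t)\in X_t,\qquad \Phi(\zeta,0,0)=f(\zeta),\]
defined for $\zeta$ near $U$ and small $(x,t)\in\CC^3\times\CC$, and locally
biholomorphic in $x$. We look for maps $g=\Phi(\zeta,x(\zeta),t):U\to X_t$ and
$g':U'\to\CC^3$ close to $f$, continuous and holomorphic in the interior, with
\begin{equation}\label{cech}
g'=\bigl(u,\,z-\nu_e(u)\bigr)\circ g\qquad\text{on the annulus of $U\cap U'$ about $e$.}
\end{equation}
This is a holomorphic equation between Banach spaces. Its linearization in
$(x,g')$ at $f$ is the \v Cech differential of $f^*T_{V_1}$ for the cover
$\{U,U'\}$. That map is onto because $H^1(f^*T_{V_1})=0$, and its kernel is
$H^0(f^*T_{V_1})$. Apply the implicit function theorem and take a slice for the
action of $\mathrm{Aut}(\PP^1)$. The solutions are then parametrized by
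$(m,\nu,t)$. Near $e$, the image of $g'$ contains a graph $z=z_e+a_e(u)$ over
$|u|\leq2\rho$. By \eqref{cech}, the curve $g$ is continued by \eqref{graph}.

For a general tree, do this on every component, with a hole at each point over
$D$, and impose \eqref{match} at the nodes. At $t=0$ these equations say that
the $\nu$'s at the nodes vanish and that the positions match. They are
submersive because $C$ is regular, so the implicit function theorem applies
again.
\end{proof}

\begin{rem}\label{patch}
The solutions of \eqref{cech} and \eqref{match} near $C$, taken up to
reparametrization, do not depend on the choice of $\Phi$. So for a compact family
of trees whose ends and nodes stay in fixed charts, the local families patch
together. Also, the lemma for one radius gives the lemma for any smaller radius
at the ends: restrict $\nu_e$ and $a_e$, and continue the graph \eqref{graph}
inward.
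\end{rem}

\section{Smoothing long trees}\label{long}
In this section $\cX$ is any smoothing of $X_0$ as in Theorem \ref{kn}. Fix two
closed coordinate bidiscs
\[P_\pm=\{|b|\leq r,\ |\xi|\leq r'\}\subset D,\]
and extend the coordinates $z=(b,\xi)$ to adapted charts. Let $P'_\pm$ be the
concentric closed bidiscs of half the radii. An end in $P_\pm$ is said to have
\emph{sign} $\pm$. We name the two coordinates of its position as follows:
\[
\begin{array}{c|cc}
&\text{input}&\text{output}\\ \hline
\text{end on }V_1&\xi&b\\
\text{end on }V_2&b&\xi
\end{array}
\]
Thus two ends of the same sign on opposite sides have the same position exactly
when the input of each is the output of the other.

A \emph{piece} is a holomorphic family of regular trees over a neighborhood of a
closed polydisc such that, over that polydisc,
\begin{itemize}
\item each end stays in $P_+$ or in $P_-$;
\item the parameters of the family are the inputs, and these are local
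coordinates on the deformation space of each member;
\item the map from inputs to outputs has derivative of norm $<1/4$.
\end{itemize}
A piece is \emph{full} if each input ranges over the whole disc $|b|\leq r$ or
$|\xi|\leq r'$, each output stays in the corresponding open disc, and each node
stays in $P_+$ or in $P_-$.

\begin{thm}\label{criterion}
Assume that $X_0$ contains the following pieces.

(a) For each sign, a \emph{cap}: a full piece with one end, which is on $V_1$ and
has that sign. Also a \emph{bridge}: a full piece with two ends, both on $V_1$,
of opposite signs.

(b) For each sign, finitely many \emph{steps}: full pieces with two ends of that
sign, an \emph{entry} on $V_1$ and an \emph{exit} on $V_2$, on which the position
of the entry gives local coordinates. We require every point of $P'_\pm$ to be
the entry of some member of a step, whose exit lies in $\inte P'_\pm$.

(c) For each $p\in X_0$, a \emph{core}: a piece whose ends are all on $V_2$ and
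stay in $\inte P'_+$ or $\inte P'_-$, with both signs occurring. Its central
member $C$ passes through $p$, at a node if $p\in D$, and $H^0(N_C)$ maps onto
the fibre of $N_C$ at that point.

Then for all small $t\neq0$ the following hold on $X=X_t$, and on every
sufficiently small deformation $X$ of $X_t$, for any Riemannian metric.

(R) Given $q_1,\dots,q_n\in X$ and $\eps>0$, there is a holomorphic immersion
$\PP^1\to X$ passing within $\eps$ of each $q_j$.

(E) Given infinite sequences $q_j\in X$ and $\eps_j>0$, there is a holomorphic
immersion $\CC\to X$ passing within $\eps_j$ of each $q_j$.
\end{thm}

\begin{proof}
We first construct a bordered curve through each $q_j$ whose holes are many
steps away from $q_j$. We then close the holes, and show that the effect near
$q_j$ is exponentially small.

\medskip
\noindent\underline{Part 1}: reduction to finitely many pieces.

By Lemma \ref{opening} and Remark \ref{patch}, each piece extends to a family of
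bordered curves parametrized by $(w,\nu,t)$, where $w$ is the vector of inputs
and $\nu,t$ are small. For a core we first shrink its polydisc if necessary.

Consider the core of $p$. If $p\notin D$, choose coordinates $(u,t,z)$ on $\cX$
at $p$ in which the branch of $C$ through $p$ is a graph over $u$. The nearby
bordered curves are then graphs too. If $p\in D$, they are given near $p$ by
\eqref{neck}. In both cases, for $q\in\cX$ near $p$, the condition that the curve
with parameters $(w,\nu,t(q))$ pass through $q$ is a holomorphic equation in
$(q,w,\nu)$ with values in $\CC^2$. By (c) its derivative in $w$ is onto. So it
has a holomorphic solution
\[w=W(q,\nu),\]
defined for $q$ in a neighborhood $O_p\subset\cX$ of $p$ and for small $\nu$. We
may assume that $W$ takes values in the concentric polydisc of half the radii.
After shrinking the $O_p$, choose finitely many that cover $X_0$. They cover
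$X_t$ for small $t$. We keep only the corresponding cores, and use one radius
$\rho$ at the ends of all the remaining pieces.

Put $\delta=|t|^{1/2}$. A \emph{state} at an end $e$ is a pair $y_e=(w_e,\nu_e)$,
where $w_e$ is an input in the closed disc of radius $r$ or $r'$, and
$\|\nu_e\|\leq\delta$. We measure states by
\[|y_e|=\max\bigl(|w_e|,\ \|\nu_e\|/\delta\bigr).\]
Given states at all ends of a piece, with inputs in its polydisc, the
\emph{response} at $e$ is the pair consisting of the output at $e$ and $R_ta_e$.
The outputs and the $a_e$ are bounded holomorphic functions of $(w,\nu,t)$ on a
domain independent of $t$. By the Cauchy estimates, the map from states to
responses has Lipschitz constant at most $1/4+O(\delta)$. Moreover
$\|R_ta_e\|=O(\delta^2)$, and the outputs differ by $O(\delta)$ from their values
at $\nu=0$, $t=0$. So for small $t$ and every piece,
\begin{equation}\label{half}
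\text{responses are states, and depend $\tfrac12$-Lipschitz on the states.}
\end{equation}

A \emph{diagram} is a combinatorial tree, possibly infinite, whose vertices are
copies of pieces. Each edge pairs an end on $V_1$ with an end on $V_2$ of the same
sign, and no end is used twice. Unpaired ends are called \emph{loose}. A
\emph{solution} is a choice of states such that the state at each paired end is
the response at its partner. This is exactly \eqref{match}. So a solution gives
an immersed Riemann surface in $X_t$, with a hole for each loose end.

\medskip
\noindent\underline{Part 2}: stars.

A \emph{star of depth $n$} is a diagram consisting of one core with a string of
$n$ steps attached to each of its ends. We claim that if $t$ is small, then for
every $q\in X_t$ and every $n$ some star of depth $n$ has a solution whose core
passes through $q$.

In this part we use the unweighted norms. By (b), the implicit function theorem
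and the compactness of $P'_\pm$, there are constants $\eta>0$ and $K\geq1$,
independent of small $t$, with the following property. For each $z^0\in P'_\pm$
there is a step whose bordered curves can be locally parametrized by
$(z,\nu,\mu)$, for
\[|z-z^0|\leq\eta,\qquad \|\nu\|\leq\eta,\qquad \|\mu\|\leq\eta,\]
with exit in $\inte P'_\pm$ throughout. Here $z$ is the position of the entry,
and $\nu,\mu\in H^-$ are the data at the entry and at the exit. Furthermore,
\[G(z,\nu,\mu)=(z_{\rm exit},R_ta_{\rm exit})\]
is $K$-Lipschitz,
\[J(z,\nu,\mu)=R_ta_{\rm entry}\]
is $K|t|$-Lipschitz, and $\|R_ta_e\|\leq K|t|$ at every end of every piece.

We construct by induction a star of depth $n$ with a family of solutions. The
parameter is the tuple $\mu$ of data in $H^-$ at the loose ends, with
$\|\mu\|\leq\delta$. Let $f_n(\mu)$ be the tuple of pairs $(z_e,R_ta_e)$ at the
loose ends. We require that these positions lie in $P'_\pm$, that $f_n$ be
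$K$-Lipschitz, and that the core have inputs $W(q,\nu)$, so that it passes
through $q$.

For $n=0$, take a core with $q\in O_p$ and set $w=W(q,\mu)$. The requirements
hold after enlarging $K$ once. From now on assume
\[K\delta<\eta,\qquad K|t|<\delta,\qquad 2K^2|t|<1 .\]
Given the star of depth $n$, attach at each loose end the step associated with
the position $z^0$ of that end for $\mu=0$. Let $\mu'$ be the data at the new
loose ends. The matching equations at the new edges reduce to
\[\mu=J\bigl(f_n(\mu),\mu'\bigr),\]
where $J$ is applied at each end. The right side is defined on the ball
$\|\mu\|\leq\delta$, maps it into itself, and is $\frac12$-Lipschitz in $\mu$. So
there is a unique solution $\mu(\mu')$, and it is $2K|t|$-Lipschitz in $\mu'$.
Then
\[f_{n+1}(\mu')=G\bigl(f_n(\mu(\mu')),\mu'\bigr)\]
has Lipschitz constant at most $K\max(2K^2|t|,1)=K$. This completes the
induction and proves the claim.

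\medskip
\noindent\underline{Part 3}: closing the holes.

Let $q_1,q_2,\dots$ be a finite or infinite sequence in $X_t$. For each $j$ take
a star of large depth $n_j$ with a solution through $q_j$. Join a loose end of
sign $+$ of the $j$-th star to a loose end of sign $-$ of the next star by a
bridge. Put caps on all other loose ends. This gives a diagram without loose
ends. Let $y^0$ consist of the given states on the stars and of arbitrary states
on the bridges and caps.

For an end $e$, let $d(e)$ be the distance in the diagram from its edge to the
nearest bridge or cap. Thus $d(e)=0$ if the edge touches one, and $d(e)=n_j$ at
the ends of the $j$-th core. Put $c=2\max(r,r',1)$, which bounds the diameter of
each set of states. Let $\cS$ be the set of all families of states $y$ with
\[|y_e-y^0_e|\leq c\,2^{-d(e)}\qquad\text{for all }e .\]
It is complete in the supremum metric. If all $n_j$ exceed a fixed bound, then
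for $y\in\cS$ the inputs of each core lie in its polydisc. So we may define
$\Psi(y)_e$ to be the response at the partner of $e$.

We check that $\Psi(\cS)\subset\cS$. By \eqref{half}, each $\Psi(y)_e$ is a state,
and this suffices when $d(e)=0$. If $d(e)>0$, then $\Psi(y^0)_e=y^0_e$. Every end
$e'$ of the piece containing the partner of $e$ has $d(e')\geq d(e)-1$. Hence
\[|\Psi(y)_e-y^0_e|\leq\tfrac12\,c\,2^{1-d(e)}=c\,2^{-d(e)} .\]
By \eqref{half}, $\Psi$ is a contraction. Its fixed point is a solution, and
gives a Riemann surface $\Sigma$ without holes, immersed in $X_t$. The states of
the $j$-th core have moved by at most $c\,2^{-n_j}$. So $\Sigma$ passes within
$O(2^{-n_j})$ of $q_j$, with a constant independent of $j$ and of the diagram.

If the sequence is finite, $\Sigma$ is a sphere, and (R) follows. If it is
infinite, cut $\Sigma$ along the neck between the $j$-th star and the $j$-th
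bridge. The compact side is a disc, and these discs exhaust $\Sigma$. So $\Sigma$
is simply connected. The necks contain disjoint nested annuli
$|t|/\rho<|u|<\rho$, all of the same positive modulus. By Gr\"otzsch's inequality
$\Sigma$ is not the unit disc. Hence $\Sigma\simeq\CC$, and (E) follows.

\medskip
\noindent\underline{Part 4}: deformations.

Fix $t$ so small that the estimates above hold with room to spare. We have used
finitely many holomorphic maps from Stein manifolds to $X_t$, namely the maps
$\Phi(\cdot,\cdot,t)$ and the charts restricted to $X_t$. Consider a deformation
of $X_t$, and apply Siu's theorem to the graphs of these maps. After a slight
shrinking of their domains, they deform to maps into every nearby fibre $X$, and
the deformed charts about the points $p$ still cover $X$.

Written in these maps, the equations \eqref{cech} and \eqref{match} for $X$, and
the equation for passing through a point, are uniformly close to those for $X_t$.
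So are their solutions given by the implicit function theorem, and by the Cauchy
estimates so are the derivatives of the solutions. Hence \eqref{half} and the
bounds on $W$, $G$ and $J$ hold for $X$ near $X_t$. Parts 2 and 3 used nothing
else.
\end{proof}

\section{Threefolds without divisors}\label{threefolds}
Let $F$ and $h$ denote the classes $\cO(1,0)$ and $\cO(0,1)$ on
$\PP^1\times\PP^2$, and also their restrictions. Put $L=2F+3h$.

\begin{lem}\label{k3}
For every integer $d\geq23$ there is a smooth surface
$D\subset\PP^1\times\PP^2$ of bidegree $(2,3)$ with
$\Pic D=\ZZ F\oplus\ZZ h\oplus\ZZ A$, where $A$ is very ample, $A^2=4$ and
$L\cdot A=d$.
\end{lem}
\begin{proof}
Write $d=3a+a'$ with $a\in\{3,4,5\}$ and $a+a'\equiv0\pmod3$. The smallest cases
are $(a,a')=(4,11),(3,15),(5,10)$, so $a'\geq3$ and $aa'>36$. Define an even
lattice with basis $F,h,A$ by
\[F^2=0,\quad F\cdot h=3,\quad h^2=2,\quad A^2=4,\quad A\cdot F=a,\quad
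A\cdot h=(a+a')/3 .\]
Then $L\cdot A=d$. The primitive isotropic vectors of $\langle F,h\rangle$ are
$\pm F$ and $\pm F'$, where $F'=3h-F$. We have $F\cdot F'=9$, $h\cdot F'=3$ and
$A\cdot F'=a'$. Let a subscript $0$ denote orthogonal projection to the plane of
$F$ and $h$. Then $A_0^2=2aa'/9>8$, so
\[(A-A_0)^2=-R^2,\qquad A_0^2=R^2+4,\qquad\text{with }R>2 .\]
The signature is $(1,2)$. Every even lattice of signature $(1,n)$ with $n\leq9$
is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{morrison}.
Let $D$ be such a surface. After reflections and a change of sign, $A$ is nef.
Then $A_0,h,F,F'$ lie in the closed positive cone.

Let $\gamma=\gamma_0+n(A-A_0)$ be a class with $\gamma^2=-2$; here $n\in\ZZ$. We
have $n\neq0$, because $6xy+2y^2=-2$ has no solution modulo 3. So
$\gamma_0^2=n^2R^2-2>0$, and the Hodge index inequality gives
\[(\gamma_0\cdot A_0)^2\geq(n^2R^2-2)(R^2+4)>n^2R^4 .\]
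Thus $\gamma\cdot A=\gamma_0\cdot A_0-nR^2$ is nonzero and has the sign of
$\gamma_0\cdot A_0$. This is also the sign of $\gamma\cdot F$ and of
$\gamma\cdot h$. Hence $F$ is nef, and $h$ and $A$ are ample.

Next let $\gamma$ be the class of an elliptic curve, written in the same way. If
$n=0$, then $\gamma\cdot h=3$ and $\gamma\cdot A\geq3$. If $n\neq0$, then
$\gamma_0^2=n^2R^2$, so
\[\gamma\cdot h\geq\sqrt2\,R>2,\qquad
\gamma\cdot A\geq|n|R\sqrt{R^2+4}-nR^2>\tfrac43|n| .\]
If $\gamma\cdot A\leq2$, this forces $n=1$ and $\gamma\cdot A=2$. Then $A-\gamma$
is an isotropic vector of $\langle F,h\rangle$ of $A$-degree 2, and there is no
such vector. So every elliptic curve has degree $\geq3$ for both $h$ and $A$. By
Saint-Donat's criteria \cite{saint-donat}, $|h|$ is base point free, $A$ is very
ample, and $|F|$ is an elliptic pencil.

The resulting map $D\to\PP^1\times\PP^2$ is finite. Its degree onto its image
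divides $h^2=2$ and $F\cdot h=3$. So it is the normalization of a divisor of
bidegree $(2,3)$. Both dualizing sheaves are trivial, so the conductor is trivial
and the map is an embedding.
\end{proof}

Fix such a $D$. For $Y\in|L+A|$ let $V_Y$ be the blowup of $\PP^1\times\PP^2$
along $Y$. If $D=\{q=0\}$ and $Y=\{q=f=0\}$ locally, then $V_Y$ has the two charts
$q=uf$ and $f=u'q$. So the $V_Y$ form a flat family, and each contains $D$ as an
anticanonical divisor in its smooth locus. The singular points of $V_Y$ lie over
those of $Y$. The normal bundle of $D$ in $V_Y$ is $L-Y=-A$.

Let $V_2\subset\PP^4$ be a smooth quartic threefold having $D$, embedded by $A$,
as a hyperplane section. Put
\[X_0^Y=V_1\cup_DV_2,\qquad V_1=V_Y .\]

\begin{prop}\label{topology}
If $Y$ is smooth, then $X_0^Y$ has a smoothing as in Theorem \ref{kn}. For small
$t\neq0$, the fibre $X_t$ is diffeomorphic to $M_k$ with $k=79+d$. It has
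$\Pic=0$, and so do its small deformations.
\end{prop}
\begin{proof}
Theorem \ref{kn} applies because the two normal bundles are $-A$ and $A$. Up to
homotopy, $X_t$ is the union of $U_1=V_1\setminus D$ and $U_2=V_2\setminus D$
along the circle bundle $Q\to D$ with Euler class $A$.

Each $V_i$ is simply connected and contains a rational curve meeting $D$
transversely once: a fibre of the exceptional divisor, or a line. So $U_1$, $U_2$
and $X_t$ are simply connected.

Since $A$ is primitive, the Gysin sequence gives $H_1(Q)=0$ and shows that
$H_2(Q)$ maps onto $A^\perp\subset H_2(D)$. Also
$H_2(U_i)=\{\gamma\in H_2(V_i):\gamma\cdot D=0\}$, so $H_2(U_2)=0$. Restriction
maps $H^2(V_1,\ZZ)$ isomorphically onto the primitive sublattice $\Pic D$. Dually,
$H_2(D)\to H_2(V_1)$ is onto, and hence so is $A^\perp\to H_2(U_1)$. By
Mayer--Vietoris, $H_2(X_t,\ZZ)=0$.

A closed 2-connected smooth 6-manifold is diffeomorphic to some $M_k$
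\cite{wall}. We have $e(V_1)=6-Y^2$, $e(V_2)=-56$ and $Y^2=58+2d$. Therefore
\[2-2k=e(U_1)+e(U_2)=(6-Y^2-24)+(-56-24)=-156-2d .\]
Finally $H^1(\cO)=0$ on $X_0^Y$, hence on $X_t$ and its small deformations by
semicontinuity. As $H^2(X_t,\ZZ)=0$, the exponential sequence gives $\Pic=0$.
\end{proof}

\section{Elliptic surfaces and a conic}\label{elliptic}
We now choose a reducible curve $Y_0\in|L+A|$ and a particular $V_2$, and find
many chains in $X_0^{Y_0}$. Let $b$ be the coordinate on $\PP^1$ and
$E_b\subset\PP^2$ the fibre of $D$ over $b$. We may assume that $E_0$ is smooth.
On a smooth $E_b$ we take a flex as origin, and near $b=0$ we write
$E_b=\CC/(\ZZ+\ZZ\omega(b))$ with $\omega$ holomorphic.

\subsection{A reducible center}
Let $g$ be a form of bidegree $(2,3)$ and put $Y'=D\cap\{g=0\}$. When $E_b$ is
smooth and $g$ cuts it in nine distinct points $y_1,\dots,y_9$, let
$\Gamma_b\subset E_b$ be the group generated by the $y_i-y_1$. If this holds at
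$b=0$, lift the $y_i$ to holomorphic functions of $b$ near $0$ and write
\[y_2-y_1=m(b)+n(b)\,\omega(b),\qquad \kappa=(y_2-y_1)'-n\,\omega',\]
with $m$ and $n$ real.

\begin{lem}\label{dense}
For almost every $g$, the curve $Y'$ is smooth and transverse to $E_0$, we have
$\kappa(0)\neq0$, and $\Gamma_b$ is dense in $E_b$ for \emph{every} $b$ at which
it is defined.
\end{lem}
\begin{proof}
The first assertion is Bertini's theorem. For fixed $b$ the forms $g$ cut out the
complete system $|\cO_{E_b}(3)|$, so any eight of the $y_i$ move independently.
If $g|_{b=0}$ is fixed, then $\kappa(0)$ is therefore a nonconstant affine
function of $\partial g/\partial b|_{b=0}$. This gives the second assertion.

If $\Gamma_b$ is not dense, then a nontrivial character of the real torus $E_b$
kills $y_2-y_1$, $y_3-y_1$ and $y_4-y_1$. There are countably many characters,
and they are locally constant in $b$. So the bad pairs $(g,b)$ lie in countably
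many submanifolds of real codimension 3. Since $b$ has two real dimensions, the
bad $g$ form a set of measure zero.
\end{proof}

Fix such a $g$ and a general $Y''\in|A|$, and put $Y_0=Y'+Y''$. Let
$B\subset\PP^1$ be the set of $b$ for which $\Gamma_b$ is defined and $E_b$ misses
$Y'\cap Y''$. It is cofinite and contains $0$. Let $D^\circ$ be the part of
$D\setminus Y''$ over $B$.

Blowing up $Y'$ and then the strict transform of $Y''$ gives a smooth rational
threefold that maps birationally to $V_{Y_0}$. The local equations show that this
map only contracts finitely many curves, which are disjoint from $D$. So Lemma
\ref{free} is valid on $V_{Y_0}$ for $p\in D$, with curves in the smooth locus.

\subsection{Arches}\label{arches}
Over $B$, the blowup of $Y'$ is a family of rational elliptic surfaces
$\Sigma_b$. Each has $E_b$ as a fibre and the nine exceptional curves as sections.
Translation by an integral combination of differences of these sections is an
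automorphism of $\Sigma_b$, depending holomorphically on $b$. Every
$\tau\in\Gamma_b$ is induced on $E_b$ by such an automorphism $\varphi_\tau$. A
curve in $\Sigma_b$ that meets $E_b$ only in $D^\circ$ is also a curve in the
smooth locus of $V_{Y_0}$, with the same normal bundle.

For $x$ outside a finite set $Z_b\subset E_b$, the line through $y_1$ and $x$
meets $E_b$ in three distinct points, and only one of them is among the $y_i$.
Its strict transform $\ell_x$ has self-intersection $0$ in $\Sigma_b$. We call
$\varphi_\tau(\ell_{x-\tau})$ an \emph{arch} if $x-\tau\notin Z_b$ and its two ends
\begin{equation}\label{arch}
x,\qquad x'=2\tau-y_1-x
\end{equation}
lie in $D^\circ$. Its normal bundle in $V_{Y_0}$ is an extension of $\cO$ by $\cO$,
hence trivial. Since $\Gamma_b$ is dense, we obtain:
\begin{equation}\label{move}
\begin{gathered}
\text{any $x\in D^\circ$ is joined by an arch to some point of}\\
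\text{any given nonempty open subset of its fibre $E_b$.}
\end{gathered}
\end{equation}
Similarly, $\varphi_\tau$ carries the exceptional curve over $y_1$ to a curve with
the single end $y_1+\tau$. If that end is in $D^\circ$, the curve has normal
bundle $\cO\oplus\cO(-1)$ in $V_{Y_0}$, and so it is a regular tree.

\subsection{Links}
Choose two general points $x_+,x_-\in E_0$.

\begin{lem}\label{conic}
The quartic $V_2$ can be chosen to contain a smooth conic $C$ with ends $x_+$ and
$x_-$ and trivial normal bundle, such that the values $b_-,b_+$ of $b$ at the two
ends are local coordinates on the deformation space of $C$.
\end{lem}
\begin{proof}
Write $D=\{x_0=q=0\}\subset\PP^4$. Take a smooth conic $C$ that meets $\{x_0=0\}$
transversely at $x_\pm$. Since $C$ is projectively normal, the quartics $q+x_0q_3$
containing $C$ form a nonempty affine space. Its base locus is $D\cup C$. Put
\[N=N_{C/\PP^4}\simeq\cO_{\PP^1}(4)\oplus\cO_{\PP^1}(2)^{\oplus2}.\]
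The differential of such a quartic along $C$ is a map
$N\to\cO_{\PP^1}(8)\simeq\det N$ that equals $dq$ at $x_\pm$. All such maps occur,
because the cubics containing the complete intersection $C$ map onto
$H^0(N^*\otimes\cO_{\PP^4}(3))$.

Choose sections $n_1,n_2$ of $N$ whose values at $x_\pm$ are bases of $T_{x_\pm}D$
satisfying $\det(n_1,n_2,\cdot)=dq$. Take $n_1$ tangent to $E_0$ at $x_-$ but not
at $x_+$. As $N(-x_+-x_-)$ is globally generated, general sections with these
values are everywhere independent. A quartic with differential
$\det(n_1,n_2,\cdot)$ is smooth along $C$, and the normal bundle of $C$ in it is
$\cO n_1\oplus\cO n_2$. The covectors $db_-$ and $db_+$ are independent on the
span of $n_1,n_2$.

These conditions are Zariski open in our affine space. A general member is smooth
off $D\cup C$ by Bertini's theorem, and it is smooth along $D$ because $D$ is.
\end{proof}

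Fix this $V_2$, and call the conics near $C$ \emph{links}. Lift $x_\pm$ to $\CC$.
Near $x_\pm$, give the point $x_\pm+\xi\in E_b$ the coordinates $(b,\xi)$. The ends
of the links are then related by
\[\xi_\pm=S_\pm(b_-,b_+),\qquad S_\pm(0,0)=0 .\]
The position of either end gives local coordinates on the family, so
\begin{equation}\label{twist}
\partial S_-/\partial b_+\neq0,\qquad \partial S_+/\partial b_-\neq0 .
\end{equation}

Let $\Gamma$ be the group of holomorphic functions near $b=0$ generated by $1$,
$\omega$ and the $y_i-y_1$. Put $\lambda=(x_++x_-+y_1)/2$. Choose $r'<1/2$ small
and then $r$ much smaller, so that the bidiscs
$P_\pm=\{|b|\leq r,\ |\xi|\leq r'\}$ have the following properties.
\begin{itemize}
\item They lie in $D^\circ$, and $\kappa\neq0$ for $|b|\leq r$.
\item For $|b_\pm|\leq r$ the links are defined, \eqref{twist} holds, and
$|S_\pm|<r'/2$.
\item Points $(b,\xi_+)\in P_+$ and $(b,\xi_-)\in P_-$ are joined by an arch
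whenever some $\tau\in\Gamma$ satisfies
\begin{equation}\label{archeq}
\tau(b)-\lambda(b)=(\xi_++\xi_-)/2 .
\end{equation}
\end{itemize}
The last property follows from \eqref{arch}. Indeed $x_++\xi_+-\tau(b)$ is then
close to $x_+-\lambda(0)$, which is not in $Z_0$ because $x_\pm$ are general. It is
important that $r$ and $r'$ do not depend on $\tau$.

\subsection{Reaching the bidiscs}
\begin{lem}\label{transport}
There is a dense Zariski open set $D^*\subset D$ with the following property.
Given $x\in D^*$, $i\in\{1,2\}$ and a sign, there are two chains in $X_0^{Y_0}$
whose first end is at $x$ on $V_i$ and whose last end is on $V_2$ in
$\inte P'_\pm$. The covectors on $T_xD$ that correspond to $db$ at their last ends
are independent.
\end{lem}
\begin{proof}
Take the sign $+$; the other case is symmetric. Suppose first that $x\in D^\circ$
and $|b(x)|<r/2$. By \eqref{twist}, the links with $b_-=b(x)$ and $|b_+|<r/2$ have
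negative ends that fill an open subset of the fibre through $x$. So \eqref{move}
gives an arch followed by a link that leads from $x$ into $\inte P'_+$. Call this
the \emph{final move}.

Let $\cM$ be the irreducible variety of conics in $V_2$ with ordered ends that
contains the links. Shrink it so that its members have trivial normal bundle and
distinct ends in $D^\circ$. Both maps $\cM\to D$ are dominant, and by Lemma
\ref{conic} so is $(b_-,b_+):\cM\to\PP^1\times\PP^1$. Hence for all but finitely
many $b$, some member has $b_-=b$ and $|b_+|<r/2$. The first ends of such members
fill an open subset of $E_b$. For $i=1$ and general $x$, we therefore take an arch,
a conic of $\cM$, and the final move. For $i=2$ we begin with one more conic of
$\cM$, which leads from a general point to a general point.

This gives the first chain. The second is obtained by appending the final move
once more. Deformations of an arch have the same value of $b$ at both ends. So
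the two covectors correspond to $db_-$ and $db_+$ on the last link, and these are
independent.
\end{proof}

\subsection{Large translations}
\begin{lem}\label{steep}
Let $\psi$ be holomorphic on $|b|<r$. Let $|b_0|\leq r/2$, $|w_0|<1$ and
$0<\eps<\min(1,r/2)$. Then there are $\tau\in\Gamma$ and a holomorphic function
$\theta$ on $|w|<2$ such that
\[(\tau-\psi)(\theta(w))=w,\qquad|\theta-b_0|<\eps,\qquad|\theta'|<\eps,\]
and $\theta(w_1)=b_0$ for some $w_1$ with $|w_1-w_0|<\eps$.
\end{lem}
\begin{proof}
By Lemma \ref{dense} there is $\tau_0\in\Gamma$ such that
$c=\tau_0(b_0)-\psi(b_0)$ is within $\eps/2$ of $w_0$. By Dirichlet's theorem
there are integers $j\to\infty$ and $m_j,n_j$ with $j\,m(b_0)-m_j\to0$ and
$j\,n(b_0)-n_j\to0$. Put
\[\tau_j=\tau_0+j(y_2-y_1)-m_j-n_j\omega\in\Gamma .\]
Then $(\tau_j-\psi)(b_0)\to c$. Also $(\tau_j-\psi)/j$ converges near $b_0$ to a
holomorphic function whose derivative at $b_0$ is $\kappa(b_0)\neq0$. Hence
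\[g_j(x)=(\tau_j-\psi)(b_0+x/j)\longrightarrow c+\kappa(b_0)\,x\]
uniformly on compact subsets of $\CC$. For large $j$, the function $g_j$ has an
inverse branch on $|w|<3$ that is close to the inverse of the limit. Take
$\tau=\tau_j$, $\theta=b_0+g_j^{-1}/j$ and $w_1=g_j(0)$.
\end{proof}

\section{Curves on $M_k$}\label{conclusion}
\begin{thm}\label{main}
For every $k\geq102$ there is a compact complex threefold $X$, diffeomorphic to
$\#_k(S^3\times S^3)$, such that $X$ and all its sufficiently small deformations
have $\Pic=0$ and satisfy (R) and (E) of Theorem \ref{criterion}.
\end{thm}

\begin{cor}\label{main-cor}
These threefolds have trivial canonical bundle and contain no surface. Their
rational curves are dense, they contain a dense entire curve, and their Kobayashi
pseudodistance is identically zero.
\end{cor}
\begin{proof}[Proof of Corollary]
The first sentence follows from $\Pic X=0$, and density of the rational curves
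follows from (R). Apply (E) to a dense sequence with $\eps_j\to0$ to get a dense
entire curve. The pseudodistance vanishes on pairs of points of this curve, and it
is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $D$ as in Lemma \ref{k3} with $d=k-79$, and take $Y_0$, $V_2$ and $P_\pm$ as
in \S\ref{elliptic}. By Proposition \ref{topology}, it suffices to verify (a), (b)
and (c) of Theorem \ref{criterion} on $X_0^Y$ for some smooth $Y$.

The caps, the bridge and the steps will be constructed on $X_0^{Y_0}$ and then
deformed. The cores cannot all be obtained in this way, since some must pass near
the singular points of $V_{Y_0}$. So we first bound the cores independently
of $Y$.

\begin{lem}\label{cores}
There are a constant $M$ and a neighborhood of $Y_0$ in $|L+A|$ such that, for
every smooth $Y$ in this neighborhood and every $p\in X_0^Y$, there is a free tree
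$C$ with the following properties.

(i) It passes through $p$, at a node if $p\in D$.

(ii) Its ends are on $V_2$ and lie in $\inte P'_+$ or $\inte P'_-$, with both signs
occurring.

(iii) The values of $b$ at its ends are local coordinates on its deformation
space, and the matrix $\partial\xi/\partial b$ has norm $<M$ at $C$.
\end{lem}
\begin{proof}
Consider the variety of pairs $(Y,p)$ with $Y$ smooth and $p\in V_Y$, and fix a
relative polarization. The pairs for which $p$ lies on a free tree with one
component of degree $\leq n$ form a Zariski open set. By Lemma \ref{free} these
sets cover the variety, so one of them is all of it. The same argument applies to
$V_2$, which is Fano and hence rationally connected \cite[V.2.13]{kollar}. For
$p\in D$, join a curve in $V_Y$ and a curve in $V_2$ at $p$. We conclude that there
is an $l_0$, independent of $Y$ and $p$, and a free tree $C_p$ satisfying (i) with
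at least $2$ and at most $l_0$ ends.

The configurations with between $2$ and $l_0$ ends form a compact space, which
does not depend on $Y$. Let $\Lambda$ be one of them, and work in $X_0^{Y_0}$. By
Lemma \ref{free}, attach at each end of $\Lambda$ a free curve on the opposite side
whose other ends lie in $D^*$. By Lemma \ref{lagrangian} we get a configuration
$\Lambda'$ with at least two ends, all in $D^*$. Assign signs to these ends so that
both signs occur. At each end, Lemma \ref{transport} provides two chains starting on
the opposite side, and with them a basis of the cotangent plane. Use Lemma
\ref{arnold} to choose one chain at each end. Attaching these chains gives a
configuration $\Lambda''$ whose ends satisfy (ii), and on which the covectors $db$
at the ends are a basis. So $\Lambda''$ is the graph of a matrix
$\partial\xi/\partial b$.

The trees attached to $\Lambda$ are free. Hence, when $Y$ moves near $Y_0$ and
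$\Lambda$ moves a little, they can be deformed continuously so as to stay attached.
The space $\Lambda''$ then varies continuously. So (ii) persists, and $\Lambda''$
remains the graph of a matrix of bounded norm. By compactness, one bound $M$ and one
neighborhood of $Y_0$ serve for all $\Lambda$.

Finally take $\Lambda=H^0(N_{C_p})$, and let $C$ be $C_p$ with the corresponding
trees attached. Then $H^0(N_C)=\Lambda''$.
\end{proof}

Enlarge $M$ so that it also bounds the derivative of $(S_-,S_+)$ on
$|b_\pm|\leq r$. Replace the coordinate $b$ by $8Mb$ and $r$ by $8Mr$, which does
not change the sets $P_\pm$. Both derivatives now have norm at most $1/8$. The
deformations of the tree in Lemma \ref{cores} over a small polydisc therefore form a
piece. It is a core, because a free tree has globally generated normal bundle. So
(c) holds for all smooth $Y$ near $Y_0$.

We now construct the other pieces on $X_0^{Y_0}$, using Lemma \ref{steep} with
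$\eps<1/8$.

\medskip
\noindent\underline{Caps}. Take $\psi=x_\pm-y_1$ and $b_0=w_0=0$. The translate by
$\varphi_\tau$ of the exceptional curve over $y_1$ has its end at $(b,\xi)$ with
$\xi=(\tau-\psi)(b)$. So $b=\theta(\xi)$ defines a full piece with input $\xi$.

\medskip
\noindent\underline{The bridge}. Take $\psi=\lambda$ and $b_0=w_0=0$. By
\eqref{archeq}, for all $|\xi_\pm|\leq r'$ there is an arch with ends $(b,\xi_+)$ and
$(b,\xi_-)$, where
\begin{equation}\label{bridge}
b=\theta\bigl((\xi_++\xi_-)/2\bigr).
\end{equation}
This is a full piece with inputs $\xi_+,\xi_-$.

\medskip
\noindent\underline{Steps}. We treat the sign $+$, the other being symmetric. Let
$(b_0,\xi_0)\in P'_+$. Apply Lemma \ref{steep} with $\psi=\lambda$, this $b_0$, and
\[w_0=\bigl(\xi_0+S_-(b_0,0)\bigr)/2 .\]
Join the negative end of an arch \eqref{bridge} to the negative end of a link. The
result is a chain with entry $(b,\xi)$ on $V_1$ and exit $(b',\xi')$ on $V_2$, both in
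$P_+$, where
\[b=\theta\bigl((\xi+S_-(b,b'))/2\bigr),\qquad \xi'=S_+(b,b').\]
For any inputs $|\xi|\leq r'$ and $|b'|\leq r$, the first equation is a contraction in
$b$. Its solution satisfies $|b-b_0|<\eps$, and its derivative with respect to
$(\xi,b')$ has norm at most $\eps$. Hence the derivative of $\xi'$ has norm at most
$1/8$. Also $|\xi'|<r'/2$, and the node lies in $P_-$. So we have a full piece. Its
members are chains, so the position of the entry gives local coordinates.

This piece has a member with entry exactly $(b_0,\xi_0)$. To see this we must solve
\[S_-(b_0,b')=2w_1-\xi_0 .\]
The right side is within $2\eps$ of $S_-(b_0,0)$. By \eqref{twist} there is a solution
with $|b'|<r/2$ if $\eps$ was chosen small enough, and the exit of that member lies in
$\inte P'_+$. The entries of nearby members fill a neighborhood of $(b_0,\xi_0)$. Since
$P'_+$ is compact, finitely many such steps satisfy (b).

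\medskip
We have obtained finitely many compact families of regular trees that avoid the
singular points of $V_{Y_0}$. They deform to $X_0^Y$ for $Y$ near $Y_0$, still
parametrized by their inputs. The inequalities in the definition of a full piece are
strict. The covering condition in (b) persists by the implicit function theorem and the
compactness of $P'_\pm$. So (a) and (b) hold for all $Y$ near $Y_0$. As $L+A$ is very
ample, there are smooth $Y$ arbitrarily near $Y_0$, and Theorem \ref{criterion} applies
to them.
\end{proof}

\begin{rem}
The reducible center $Y_0$ serves only to find finitely many families of curves.
Smoothing its nodes is what makes $b_2$ vanish. If one blew up $Y'$ and $Y''$
separately, the strict transform of $\{g=0\}$ would be a surface in $V_1$ disjoint from
$D$, and its class would survive in $H^2(X_t)$.
\end{rem}

\end{document}
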